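\documentclass[12pt]{amsart}

\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}

\begin{document}

\title[Dyadic positive operators without iteration]
{On estimating Calder\'on-Zygmund operators by dyadic positive operators without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T_{\natural}$ be the maximal truncation of a Calder\'on-Zygmund operator $T$, and let $\cA_{\D,\cS}$ be the dyadic positive operator of a sparse family $\cS$ in a grid $\D$. We give a short proof of A.~Lerner's inequality
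$$\|T_{\natural}f\|_X\le c(n,T)\sup_{\D,\cS}\|\cA_{\D,\cS}|f|\|_X$$
for an arbitrary Banach function space $X$.

The recursive selection of cubes in the earlier proofs is replaced by one application of Fubini's theorem. It bounds $\int (T_{\natural}f)|g|$ directly by the integral of the bilinear maximal function of $f$ and $g$. The only estimates quoted in the proof are the weak type $(1,1)$ of $T$ and of the Hardy-Littlewood maximal operator.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a Calder\'on-Zygmund operator in $\R^n$. This means that $T$ is linear and bounded on $L^2$, that $Tf(x)=\int K(x,y)f(y)dy$ for a.e. $x$ off the support of $f$ when $f$ is bounded and compactly supported, and that for some $0<\delta\le 1$,
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $|K(x,y)|\le c|x-y|^{-n}$ if $x\ne y$;
\item if $|x-x'|<|x-y|/2$, then
$$|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le c\frac{|x-x'|^{\delta}}{|x-y|^{n+\delta}}.$$
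\end{enumerate}
The maximal truncation of $T$ acts on locally integrable functions by
$$T_{\natural}f(x)=\sup_{0<\varepsilon<\nu<\infty}\Big|\int_{\varepsilon<|x-y|<\nu}K(x,y)f(y)dy\Big|.$$

A {\it dyadic grid} $\D$ consists of one partition of $\R^n$ into cubes of sidelength $2^k$ for each $k\in\Z$, any two cubes of $\D$ being nested or disjoint. A family $\cS=\{Q_j^k\}\subset\D$ is {\it sparse} if for each $k\in\Z$ the cubes $Q_j^k$ are pairwise disjoint, and their unions $\Omega_k=\cup_jQ_j^k$ satisfy
$$\Omega_{k+1}\subset\Omega_k\quad\text{and}\quad|\Omega_{k+1}\cap Q_j^k|\le\tfrac12|Q_j^k|.$$
Writing $f_Q=\frac1{|Q|}\int_Qf$, we attach to $\cS$ the dyadic positive operator
$$\cA_{\D,\cS}f=\sum_{j,k}f_{Q_j^k}\chi_{Q_j^k}.$$

Our purpose is to give a simple proof of the following theorem of A.~Lerner \cite[Th.~1.1]{L1}.

\begin{theorem}\label{main}
For every Banach function space $X$ over $(\R^n,dx)$ and every locally integrable $f$,
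$$\|T_{\natural}f\|_X\le c(n,T)\sup_{\D,\cS}\|\cA_{\D,\cS}|f|\|_X,$$
where $\D$ runs over all dyadic grids and $\cS$ over all sparse families in $\D$.
\end{theorem}

We derive it from an inequality that mentions neither grids nor sparse families. Let
$$\cM(f,g)(x)=\sup_{Q\ni x}|f|_Q|g|_Q$$
be the bilinear maximal function, taken over all cubes containing $x$.

\begin{theorem}\label{bil}
If $f$ and $g$ are bounded and compactly supported, then
$$\int_{\R^n}(T_{\natural}f)|g|\,dx\le c(n,T)\int_{\R^n}\cM(f,g)\,dx.$$
\end{theorem}

It is known that $\int\cM(f,g)$ is comparable to the largest sparse form of $|f|$ and $|g|$; see \cite[Th.~1.2]{L1} and its proof, and also \cite{CDO,LM}. Theorem~\ref{bil} is therefore a known consequence of sparse domination. What is new here is its direct proof.

The first proof of Theorem \ref{main} combined T.~Hyt\"onen's representation of $T$ by Haar shifts \cite{H} with two applications of a local mean oscillation decomposition. The Haar shifts were removed in \cite{HLP,L2}, and pointwise bounds were obtained in \cite{CR,LN}. M.~Lacey \cite{La} then found a stopping time argument that avoids local mean oscillations. Its simplifications by Lerner \cite{L3} and by Lerner and S.~Ombrosi \cite{LO} are the shortest proofs known to us, and the closest to ours.

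For $T_{\natural}$ these last proofs run as follows. The weak type $(1,1)$ of $T_{\natural}$ and a kernel estimate produce a small exceptional set in a given cube. A Calder\'on-Zygmund decomposition of the characteristic function of this set yields subcubes and a recursive inequality. The inequality is iterated through infinitely many generations, and the resulting local bounds are patched together over a partition of $\R^n$ adapted to the support of $f$. Finally, the dilated cubes so obtained are converted into dyadic sparse families. The other arguments we know of, such as those in \cite{BC,L4,LLO}, are iterative as well.

The proof below has no decomposition of an exceptional set, no iteration and no patching, and it assumes no estimate for $T_{\natural}$. In return it gives Theorems \ref{main} and \ref{bil}, but not the stronger pointwise bound of the papers just cited. Its ingredients are these.

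\begin{list}{\labelitemi}{\leftmargin=1em}
\item
A dyadic version $N$ of the grand maximal truncated operator of \cite{L3} (cf.\ \cite{VZ}). It dominates $T_{\natural}$, and Cotlar's classical argument, in a form using medians, shows that it is of weak type $(1,1)$.
\item
A maximum principle of the kind used in good-$\lambda$ inequalities \cite{CF}. On a maximal dyadic cube $Q$ of $\{Nf>\lambda\}$,
$$Nf\le\lambda+N(f\chi_{\widetilde Q}),$$
where $\widetilde Q$ is a fixed enlargement of $Q$. No term involving $f$ outside $\widetilde Q$ appears, and this is why we use the level sets of $Nf$ rather than those of $T_{\natural}f$.
\item
The new step. We write $\int(Nf)g$ by the layer cake formula, replace every maximal cube $Q$ by a subset $E_Q$ of at least half its measure, and integrate in $\lambda$ first. At each point $x$ the $\lambda$-integral is bounded by the area of a rectangle with sides $c|f|_{\widetilde Q}$ and $cg_Q$, and hence by $c\cM(f,g)(x)$. The sets $E_Q$ may overlap freely, so no cubes have to be selected. Passing to large subsets before using Fubini's theorem is a device from the proofs of the $H^1$-$BMO$ and tent space dualities \cite{FS,CMS}.
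\item
The level sets of the dyadic versions of $\cM(f,g)$, which supply the sparse families. This elementary step comes from \cite[Sec.~6]{L1}, and we include its proof.
\end{list}

Section 2 records some applications and is not needed later. The operator $N$ is introduced in Section 3. Theorems \ref{bil} and \ref{main} are proved in Sections 4 and 5, respectively.

Cubes are half-open with sides parallel to the axes, and $\ell_Q$ is the sidelength of $Q$. The letter $c$ denotes constants depending only on $n$ and $T$, and $Mf(x)=\sup_{Q\ni x}|f|_Q$. We use without proof the classical estimates
\begin{equation}\label{weak}
|\{|Tf|>\lambda\}|+|\{Mf>\lambda\}|\le\frac c{\lambda}\|f\|_{L^1}\quad(\lambda>0)
\end{equation}
for bounded, compactly supported $f$ (see, e.g., \cite[Ch.~I]{S}).

\section{Applications}

\subsection{The $A_2$ theorem}
Theorem \ref{bil} gives the sharp weighted bound of \cite{H}, for $T_{\natural}$, without any sparse family. The computation is the one from \cite{CMP}, arranged as in \cite{L3,L4}.

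Let $w$ be a weight, $\sigma=w^{-1}$, and suppose that $[w]_{A_2}=\sup_Qw_Q\sigma_Q$ is finite. Let $M_w^c$ be the maximal operator over centered cubes with respect to $w\,dx$. By the Besicovitch covering theorem, its norm on $L^2(w)$ is at most $c(n)$. A cube $Q\ni x$ lies in the closed cube centered at $x$ of sidelength $2\ell_Q$, and so
$$\cM(f,g)\le 4^n[w]_{A_2}M^c_{\sigma}(fw)M^c_w(g\sigma).$$
Since $\sigma^{1/2}w^{1/2}=1$, Theorem \ref{bil} and the Cauchy-Schwarz inequality give
$$\int_{\R^n}(T_{\natural}f)|g|\,dx\le c[w]_{A_2}\|f\|_{L^2(w)}\|g\|_{L^2(\sigma)}.$$
By duality and Fatou's lemma, $\|T_{\natural}\|_{L^2(w)\to L^2(w)}\le c[w]_{A_2}$.

\subsection{Two-weight estimates}
The two-weight bump theorem \cite[Th.~1.3]{L1} is proved by bounding $\int\cM(f,g)$ with H\"older's inequality. It thus follows from Theorem \ref{bil} alone.

\subsection{Dini kernels}
Condition (ii) is used only through (\ref{weak}) and (\ref{smooth}) below. Both estimates persist if the right-hand side of (ii) is replaced by $\omega(|x-x'|/|x-y|)|x-y|^{-n}$, with $\omega$ increasing and $\int_0^1\omega(t)\frac{dt}t<\infty$. Hence the proof also covers the kernels treated in \cite{La}.

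\section{A dyadic grand maximal operator}

In this section and the next, $f$ is bounded and compactly supported, and ``dyadic'' refers to the standard grid. Let $Q^*=5\sqrt nQ$ be the concentric dilate of $Q$. If $P\subset Q$, then $P^*\subset Q^*$. Also,
\begin{equation}\label{geom}
|x-y|\ge 2\sqrt n\,\ell_Q\quad(x\in Q,\ y\notin Q^*).
\end{equation}
We write $\widehat Q$ for the dyadic parent of $Q$, and set $\widetilde Q=(\widehat Q)^*$.

\begin{definition}
For a dyadic cube $Q$, let
$$t_Q(f)=|f|_{Q^*}+\sup_{\xi\in Q}\Big|\int_{\R^n\setminus Q^*}K(\xi,y)f(y)dy\Big|,$$
and let $Nf(x)$ be the supremum of $t_Q(f)$ over all dyadic $Q\ni x$.
\end{definition}

By (i) and (\ref{geom}), $t_Q(f)\le c\|f\|_{L^1}/|Q|$. Hence, for $\lambda>0$, the set $\{Nf>\lambda\}$ is the disjoint union of the maximal dyadic cubes with $t_Q(f)>\lambda$. Denote the family of these cubes by $\cQ_{\lambda}$.

\begin{lemma}\label{N}
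The operator $N$ has the following properties:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $T_{\natural}f\le cNf$;
\item $|\{Nf>\lambda\}|\le\frac c{\lambda}\|f\|_{L^1}$;
\item if $Q\in\cQ_{\lambda}$, then $Nf\le\lambda+N(f\chi_{\widetilde Q})$ on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $x$ and $\varepsilon>0$, take the dyadic cube $Q\ni x$ with $\ell_Q\le\varepsilon<2\ell_Q$. By (\ref{geom}), $\{y:|x-y|\le\varepsilon\}\subset Q^*$. Therefore, by (i),
$$\Big|\int_{|x-y|>\varepsilon}K(x,y)f(y)dy\Big|\le\Big|\int_{\R^n\setminus Q^*}K(x,y)f(y)dy\Big|+\frac c{\varepsilon^n}\int_{Q^*}|f|,$$
which is at most $ct_Q(f)\le cNf(x)$. Each integral in the definition of $T_{\natural}$ is a difference of two such integrals.

(b) Let $Q$ be dyadic and $x,\xi\in Q$. Using (\ref{geom}) and (ii), and summing over the annuli $2^k\ell_Q\le|x-y|<2^{k+1}\ell_Q$, we get
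\begin{equation}\label{smooth}
\int_{\R^n\setminus Q^*}|K(\xi,y)-K(x,y)||f(y)|dy\le c\sum_{k\ge1}2^{-k\delta}Mf(x)\le cMf(x).
\end{equation}
Since also $|f|_{Q^*}\le Mf(x)$, it follows that for a.e. $x\in Q$,
$$t_Q(f)\le|Tf(x)|+|T(f\chi_{Q^*})(x)|+cMf(x).$$
By (\ref{weak}), $|T(f\chi_{Q^*})|\le c|f|_{Q^*}\le cMf$ on at least half of $Q$. Thus $t_Q(f)\le|Tf|+cMf$ on at least half of $Q$. Applying this to each $Q\in\cQ_{\lambda}$ and using (\ref{weak}) again, we obtain
$$|\{Nf>\lambda\}|=\sum_{Q\in\cQ_{\lambda}}|Q|\le2|\{|Tf|+cMf>\lambda\}|\le\frac c{\lambda}\|f\|_{L^1}.$$

(c) Let $x\in Q$, and let $P\ni x$ be dyadic. If $P\supsetneq Q$, then $t_P(f)\le\lambda$ by the maximality of $Q$. In particular, $t_{\widehat Q}(f)\le\lambda$. If $P\subset Q$, then $P^*\subset\widetilde Q$, and splitting $f$ into its parts on and off $\widetilde Q$ gives
\begin{align*}
t_P(f)&\le t_P(f\chi_{\widetilde Q})+\sup_{\xi\in P}\Big|\int_{\R^n\setminus\widetilde Q}K(\xi,y)f(y)dy\Big|\\
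&\le N(f\chi_{\widetilde Q})(x)+t_{\widehat Q}(f)\le N(f\chi_{\widetilde Q})(x)+\lambda.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{bil}}

We may assume that $g\ge0$. By Lemma \ref{N}(a), it is enough to estimate $\int(Nf)g$. For each dyadic cube $Q$ set
$$E_Q=\{x\in Q:\ N(f\chi_{\widetilde Q})(x)\le C|f|_{\widetilde Q}\ \text{ and }\ M(g\chi_Q)(x)\le Cg_Q\}.$$
Since $N$ and $M$ are of weak type $(1,1)$ and $|\widetilde Q|=(10\sqrt n)^n|Q|$, we can fix $C=C(n,T)$ so that $|E_Q|\ge|Q|/2$ for all $Q$. Let
$$\varphi(x,\lambda)=\sum_{Q\in\cQ_{\lambda}}g_Q\chi_{E_Q}(x).$$
At most one term of this sum is nonzero. The function $\varphi$ is measurable, because $\{\lambda:Q\in\cQ_{\lambda}\}$ is an interval for each $Q$. By the layer cake formula and Fubini's theorem,
\begin{equation}\label{fub}
\int_{\R^n}(Nf)g\,dx=\int_0^{\infty}\sum_{Q\in\cQ_{\lambda}}g_Q|Q|\,d\lambda
\le2\int_{\R^n}\int_0^{\infty}\varphi(x,\lambda)\,d\lambda\,dx.
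\end{equation}

Fix $x$, and take any $\lambda$ with $\varphi(x,\lambda)\ne0$. Then $x\in E_Q$ for some $Q\in\cQ_{\lambda}$. The two conditions defining $E_Q$ control $\varphi(x,\mu)$ for all $\mu\ge\lambda$. First, Lemma \ref{N}(c) gives $Nf(x)\le\lambda+C|f|_{\widetilde Q}$, so that
$$\varphi(x,\mu)=0\quad\text{for }\mu\ge\lambda+C|f|_{\widetilde Q}.$$
Second, if $\mu\ge\lambda$, a cube of $\cQ_{\mu}$ containing $x$ must lie in $Q$, so that
$$\varphi(x,\mu)\le M(g\chi_Q)(x)\le Cg_Q\quad\text{for }\mu\ge\lambda.$$
Consequently,
$$\int_{\lambda}^{\infty}\varphi(x,\mu)\,d\mu\le C^2|f|_{\widetilde Q}\,g_Q\le c|f|_{\widetilde Q}\,g_{\widetilde Q}\le c\cM(f,g)(x).$$
The last bound does not depend on $\lambda$. Letting $\lambda$ approach the infimum of the set where $\varphi(x,\cdot)\ne0$, we get
$$\int_0^{\infty}\varphi(x,\mu)\,d\mu\le c\cM(f,g)(x),$$
and this is trivially true if that set is empty. Together with (\ref{fub}), this proves the theorem.\qed

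\section{Proof of Theorem \ref{main}}

\subsection{From $\cM$ to sparse families}
For $\alpha\in\{0,1/3\}^n$, consider the standard shifted dyadic grids
$$\D_{\alpha}=\{2^{-k}([0,1)^n+m+(-1)^k\alpha):k\in\Z,\ m\in\Z^n\}.$$

\begin{prop}\label{sp}
For bounded, compactly supported $f,g\ge0$, there are sparse families $\cS_{\alpha}\subset\D_{\alpha}$ such that
$$\int_{\R^n}\cM(f,g)\,dx\le c(n)\sum_{\alpha}\int_{\R^n}(\cA_{\D_{\alpha},\cS_{\alpha}}f)g\,dx.$$
\end{prop}

\begin{proof}
Given a cube $Q$, choose $k$ with $3\ell_Q<2^{-k}\le6\ell_Q$. A side of $Q$ cannot meet both $2^{-k}\Z$ and $2^{-k}(\Z+(-1)^k/3)$, since the distance between these sets is $2^{-k}/3$. Hence $Q$ lies in a cube of sidelength $2^{-k}$ from some $\D_{\alpha}$. It follows that $\cM\le36^n\sum_{\alpha}\cM^{\D_{\alpha}}$, where $\cM^{\D}$ is defined using only the cubes of $\D$.

Fix $\D=\D_{\alpha}$ and let $a=4^{n+1}$. For $k\in\Z$, let $Q_j^k$ be the maximal cubes $Q\in\D$ with $f_Qg_Q>a^k$. Their union is $\Omega_k=\{\cM^{\D}(f,g)>a^k\}$, and maximality gives $f_{Q_j^k}g_{Q_j^k}\le4^na^k$. Let $Q=Q_j^k$. The cubes $P=Q_i^{k+1}$ that meet $Q$ are contained in $Q$. Summing over them and using the Cauchy-Schwarz inequality, we get
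\begin{align*}
|\Omega_{k+1}\cap Q|=\sum_P|P|&\le a^{-\frac{k+1}2}\sum_P\Big(\int_Pf\Big)^{1/2}\Big(\int_Pg\Big)^{1/2}\\
&\le a^{-\frac{k+1}2}(f_Qg_Q)^{1/2}|Q|\le\tfrac12|Q|.
\end{align*}
So $\cS=\{Q_j^k\}$ is sparse, and
\begin{align*}
\int_{\R^n}\cM^{\D}(f,g)\,dx\le\sum_ka^{k+1}|\Omega_k|&\le a\sum_{j,k}f_{Q_j^k}g_{Q_j^k}|Q_j^k|\\
&=a\int_{\R^n}(\cA_{\D,\cS}f)g\,dx.\qedhere
\end{align*}
\end{proof}

\subsection{Banach function spaces}
Let $X'$ be the associate space of $X$. We need only the Lorentz-Luxemburg formula \cite[Ch.~1, Sec.~2]{BS}: for every measurable $h\ge0$,
\begin{equation}\label{dual}
\|h\|_X=\sup\Big\{\int_{\R^n}hg\,dx:\ g\ge0,\ \|g\|_{X'}\le1\Big\}.
\end{equation}
By monotone convergence, $g$ may be taken bounded and compactly supported. Fix such a $g$.

Let $f$ be locally integrable, and set $f_m=f\chi_{\{y:\,|y|\le m,\ |f(y)|\le m\}}$. We apply Theorem \ref{bil}, Proposition \ref{sp} and (\ref{dual}), in this order. Since $|f_m|\le|f|$, we obtain
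$$\int_{\R^n}(T_{\natural}f_m)g\,dx\le c\sum_{\alpha}\int_{\R^n}(\cA_{\D_{\alpha},\cS_{\alpha}}|f_m|)g\,dx\le2^nc\sup_{\D,\cS}\|\cA_{\D,\cS}|f|\|_X.$$
Each truncated integral of $f_m$ converges to that of $f$, so that $T_{\natural}f\le\liminf_mT_{\natural}f_m$ everywhere. By Fatou's lemma, the same bound holds for $\int(T_{\natural}f)g$. Taking the supremum over $g$ in (\ref{dual}) finishes the proof.\qed

\end{document}
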